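\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\KL}{\mathbf{D}}
\DeclareMathOperator{\Av}{Av}

\title[Non-spherical sets versus sets of large energy]{Non-spherical sets versus sets of large additive energy in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every finite non-spherical set $X$ there is a constant $C$ with the following property: if a collinear set $K$ has additive energy at least $C|K|^2$, then every $\mathbb{E}^n$ has a red/blue-colouring with no red copy of $X$ and no blue copy of $K$. Conlon and F\"uhrer proved this when $K$ is a long arithmetic progression. The hypothesis is best possible up to the value of $C$, since for a certain $X$ the conclusion fails for almost all sets of $m$ integers, however large $m$ is. We also obtain the conclusion for every non-Ramsey set $X$, provided that $|K+K|\le |K|^2/(\log|K|)^{C}$.
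\end{abstract}

\maketitle

\section{Introduction}

Write $\EE^n$ for $\RR^n$ with its Euclidean metric. For non-empty finite sets $X$ and $K$, the notation $\EE^n\rightarrow(X,K)$ means that, however the points of $\EE^n$ are coloured red and blue, there is a red isometric copy of $X$ or a blue isometric copy of $K$. Its negation is written $\EE^n\nrightarrow(X,K)$. The set $X$ is \emph{Ramsey} if, for each number of colours, every colouring of a space of sufficiently high dimension contains a monochromatic copy of $X$.

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, who introduced these notions, proved that Ramsey sets are \emph{spherical}, that is, they lie on a sphere. The converse was recently disproved by P\'alv\"olgyi~\cite{Pal}, and an algebraic characterisation of the Ramsey sets was then given by OpenAI~\cite{OAI}.

Building on an idea of Szlam~\cite{Sz}, Conlon and Fox~\cite{CFox} showed that $X$ fails to be Ramsey exactly when there is some finite $K$ with $\EE^n\nrightarrow(X,K)$ for all $n$. This raises the question of which sets $K$ can play that role. Conlon and Wu~\cite{CW} conjectured that one can always take $K$ to be $\ell_m$, an $m$-term progression with unit spacing, and proved this for $X=\ell_3$. Conlon and F\"uhrer~\cite{CFu} proved it for every non-spherical $X$. For $X=\ell_3$, the length was reduced by F\"uhrer and T\'oth~\cite{FT} and then to $m=20$ by Currier, Moore and Yip~\cite{CMY}, while Leung and Yip~\cite{LY} showed that $22$ terms suffice for every spacing. In each of these results the blue set is an arithmetic progression. General blue sets are treated in~\cite{CFox,CMXZ}, but there $X=\ell_2$ and the size of $K$ has to grow with $n$.

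Here we show that very little of the structure of a progression is needed. A \emph{parallelogram} in a finite set $K\subset\EE^d$ is a quadruple $(t_1,t_2,t_3,t_4)\in K^4$ with $t_1+t_2=t_3+t_4$, where degenerate quadruples are allowed. It is a \emph{rectangle} if its diagonals have equal length or, equivalently, if $|t_1|^2+|t_2|^2=|t_3|^2+|t_4|^2$. The number of parallelograms is the \emph{additive energy} $E(K)$, and we write $E_\square(K)$ for the number of rectangles. A collinear set has only the rectangles with $\{t_1,t_2\}=\{t_3,t_4\}$, so in this case $E_\square(K)=2|K|^2-|K|$.

\begin{theorem}\label{thm:energy}
For every finite non-spherical set $X$, there is a constant $C$, depending only on $|X|$, such that $\EE^n\nrightarrow(X,K)$ for all $n$ whenever $E(K)\ge C E_\square(K)$. In particular, this holds for every collinear set $K$ with $E(K)\ge 2C|K|^2$.
\end{theorem}

The proof gives $C=81(4s)^{4s}$, where $s=|X|$. Since $E(K)\ge|K|^4/|K+K|$, a set $K\subset\RR$ qualifies as soon as $|K+K|\le|K|^2/(2C)$. Thus $\ell_m$ may be replaced by any of its subsets with at least $2\sqrt{Cm}$ points. The first $m$ squares, whose energy has order $m^2\log m$, also qualify when $m$ is large.

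If we pay a power of a logarithm in the sumset condition, then we can treat every non-Ramsey set, spherical or not.

\begin{theorem}\label{thm:ramsey}
For every finite non-Ramsey set $X$, there is a constant $C$, depending only on $|X|$, such that $\EE^n\nrightarrow(X,K)$ for all $n$ whenever $K\subset\RR$ is a finite set with $|K|\ge3$ and
\[
|K+K|\le \frac{|K|^2}{(\log|K|)^C}.
\]
\end{theorem}

The conjecture of Conlon and Wu is the extreme case $K=\ell_m$, where $|K+K|=2|K|-1$. The theorem also covers sets with no three-term progression, such as the integers with $m$ ternary digits, all equal to $0$ or $1$, for large $m$.

Every set satisfies $E(K)\ge|K|^2$ and $|K+K|\le|K|^2$, so one might suspect that all sufficiently large collinear sets will do. This is false, so the energy condition in Theorem~\ref{thm:energy} is best possible up to the value of $C$.

\begin{theorem}\label{thm:generic}
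There is a finite non-spherical set $X$ with the following property. For every $m$, there is a non-zero polynomial $P$ in $m$ variables such that, whenever $t_1,\dots,t_m$ are integers with $P(t_1,\dots,t_m)\ne0$, we have $\EE^n\rightarrow(X,\{t_1,\dots,t_m\})$ for some $n$.
\end{theorem}

We have not been able to decide whether the logarithm in Theorem~\ref{thm:ramsey} can be removed, and we do not claim an exact description of the admissible sets $K$.

The colouring used for Theorem~\ref{thm:energy} is of the same kind as those in~\cite{EGMRSS,CFu}. In place of Weyl's theorem, we use the count of rectangles that underlies $L^4$ estimates for quadratic exponential sums (see~\cite{Zyg,HK}). For Theorem~\ref{thm:ramsey}, we shift the quadratic invariants of~\cite{Pal,OAI} at random and, as in~\cite{CW}, take a union bound over the essentially different copies of $K$. An entropy argument makes this union bound affordable. Theorem~\ref{thm:ramsey} relies on the characterisation in the preprint~\cite{OAI}, while the other two theorems do not. Theorem~\ref{thm:generic} uses the Fourier-analytic arguments of Bogolyubov and F\o lner~\cite{Fol} and of Chang~\cite{Cha}.

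\section{Proof of Theorem~\ref{thm:energy}}

Let $\TT=\RR/\ZZ$ and $e(y)=\exp(2\pi iy)$. We write $\|y\|$ for the distance from $y$ to the nearest integer and, when $y$ is a vector, for the maximum of this distance over its coordinates. Logarithms are natural. We will often use the fact that, if $\iota$ is an isometric embedding of a Euclidean set into $\EE^n$, then $|\iota(t)|^2-|t|^2$ is an affine function of $t$.

\subsection{The construction}

Let $s=|X|$. Since $X$ is not spherical, \cite[Lemma~14]{EGMRSS} provides $c=(c_1,\dots,c_s)\in\RR^s$ and $B\ne0$ such that
\begin{equation}\label{eq:relation}
\sum_{i=1}^s c_i|x_i|^2=B
\end{equation}
for every copy $x_1,\dots,x_s$ of $X$, labelled in the same way as $X$. Given $\alpha>0$, colour $x\in\EE^n$ red if $\|\alpha|x|^2c\|<1/(4s)$ and blue otherwise. We will show that some $\alpha$ works for all $n$.

\subsection{No red copy of $X$}

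If $x_1,\dots,x_s$ is a red copy of $X$, then~\eqref{eq:relation} gives $\|\alpha B\|\le\sum_i\|\alpha c_i|x_i|^2\|<1/4$. So there is no red copy if $\|\alpha B\|\ge1/4$, which holds for a set of $\alpha>0$ of density $1/2$.

\subsection{No blue copy of $K$}

For later use, we allow weights. For $f\colon K\to\mathbb{C}$, let $E(f)$ and $E_\square(f)$ be the sums of $f(t_1)f(t_2)\overline{f(t_3)f(t_4)}$ over the parallelograms and over the rectangles in $K$, respectively. Let $\rho(K)$ be the maximum of $E(f)/E_\square(f)$ over all non-zero $f\colon K\to[0,\infty)$, so that $\rho(K)\ge E(K)/E_\square(K)$. For any $c\in\RR^s$, put
\begin{equation}\label{eq:torus}
\Lambda=\{h\in\ZZ^s: h\cdot c=0\},\qquad Z=\{z\in\TT^s: h\cdot z=0\text{ for all }h\in\Lambda\}.
\end{equation}

\begin{lemma}\label{lem:dense}
Let $c\in\RR^s$ and $0<r\le1/2$, and suppose that $\rho(K)\ge81r^{-4s}$. Then the following holds for all $\alpha>0$ outside a set of upper density at most $1/3$. For every $z\in Z$, every copy of $K$ in every $\EE^n$ contains a point $x$ with $\|\alpha|x|^2c-z\|<r$.
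\end{lemma}

Taking $r=1/(4s)$ and $z=0$, we find an $\alpha$ with $\|\alpha B\|\ge1/4$ for which every copy of $K$ contains a red point. This proves Theorem~\ref{thm:energy}.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
The expression $E(\cdot)^{1/4}$ is a norm, since it is the $L^4$ norm of the Fourier transform on the discrete group generated by $K$. Fix $f$ attaining $\rho(K)$ and, for $\theta\in\RR$, let $u(\theta)$ be the norm of $t\mapsto f(t)e(\theta|t|^2)$. Then
\begin{equation}\label{eq:u}
u(\theta)^4=\sum_{t_1+t_2=t_3+t_4}f(t_1)f(t_2)f(t_3)f(t_4)\,e\bigl(\theta(|t_1|^2+|t_2|^2-|t_3|^2-|t_4|^2)\bigr).
\end{equation}
Affine functions cancel on parallelograms, so $t\mapsto f(t)e(\theta|\iota(t)|^2)$ has the same norm $u(\theta)$ for every isometric embedding $\iota$ of $K$.

Define $\psi\colon\TT^s\to[0,1]$ by $\psi(z)=\prod_i\max(0,1-\|z_i\|/r)$. Its Fourier coefficients $\widehat\psi(h)$ are non-negative and sum to $1$, and $\widehat\psi(0)=r^s$. Suppose that the conclusion fails for $\alpha$, with the embedding $\iota$ and the point $z\in Z$. Then, for all $t\in K$,
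\[
0=f(t)\psi(\alpha|\iota(t)|^2c-z)=\sum_{h\in\ZZ^s}\widehat\psi(h)e(-h\cdot z)f(t)e\bigl(\alpha(h\cdot c)|\iota(t)|^2\bigr).
\]
The terms with $h\in\Lambda$ add up to $\mu f(t)$, where $\mu=\sum_{h\in\Lambda}\widehat\psi(h)\ge r^s$. By the triangle inequality,
\begin{equation}\label{eq:triangle}
r^sE(f)^{1/4}\le\sum_{h\notin\Lambda}\widehat\psi(h)\,u(\alpha\, h\cdot c).
\end{equation}
This inequality no longer involves $\iota$ or $z$.

If $h\notin\Lambda$, then, by~\eqref{eq:u}, the mean of $u(\alpha\,h\cdot c)^4$ over $\alpha\in[0,T]$ tends to $E_\square(f)$ as $T\to\infty$. The series in~\eqref{eq:triangle} converges uniformly, so H\"older's inequality shows that its mean is at most $E_\square(f)^{1/4}+o(1)\le\frac13r^sE(f)^{1/4}+o(1)$. By Markov's inequality, the set of $\alpha$ satisfying~\eqref{eq:triangle} has upper density at most $1/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ramsey}}

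Call $K\subset\RR$ \emph{$d$-spanned} if there are reals $t_0,u_1,\dots,u_d$ such that every element of $K$ has the form $t_0+\sum_j\epsilon_ju_j$ with $\epsilon_j\in\{-1,0,1\}$. We will prove the following two lemmas.

\begin{lemma}\label{lem:spanned}
For every $s$, there is $A$ such that the following holds. If $X$ is a non-Ramsey set with $s$ points, $d\ge2$ and $K\subset\RR$ is $d$-spanned with $\rho(K)\ge d^A$, then $\EE^n\nrightarrow(X,K)$ for all $n$.
\end{lemma}

\begin{lemma}\label{lem:entropy}
Every finite $K\subset\RR$ with $|K|\ge3$ has a subset $K'$ which is $O((\log|K|)^{18})$-spanned and satisfies $\rho(K')\ge e^{-10}|K|^2/|K+K|$.
\end{lemma}

Since $\log|K|\ge\log3>1$, the subset $K'$ satisfies the hypothesis of Lemma~\ref{lem:spanned} once the exponent $C$ in Theorem~\ref{thm:ramsey} is large enough in terms of $s$. A colouring with no blue copy of $K'$ has no blue copy of $K$, so the theorem follows. The next three subsections prove Lemma~\ref{lem:spanned}.

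\subsection{The construction}

We use the characterisation of Ramsey sets from~\cite[Theorem~1.1 and Proposition~2.1]{OAI}, in the form stated in~\cite[Theorem~2]{Sag}.

\begin{lemma}[OpenAI]\label{lem:criterion}
A finite set $X$ which affinely spans $\RR^{d_0}$ is Ramsey if and only if there are finitely many $\kappa_j\in\QQ$ and real affine functions $\ell_j(x)=b_j+w_j\cdot x$ such that $\sum_j\kappa_jw_jw_j^{\mathsf T}$ is the identity matrix $I$ and $\sum_j\kappa_j\,\ell_j(x)\otimes\ell_j(x)=0$ in $\RR\otimes_\QQ\RR$ for every $x\in X$.
\end{lemma}

Let $X=\{p_1,\dots,p_s\}$ be non-Ramsey and assume that it affinely spans $\RR^{d_0}$. To each affine function $\ell(x)=b+w\cdot x$, attach the vector
\[
\bigl(\ell(p_1)\otimes\ell(p_1),\dots,\ell(p_s)\otimes\ell(p_s),ww^{\mathsf T}\bigr).
\]
By Lemma~\ref{lem:criterion}, $(0,\dots,0,I)$ is not in the rational span of these vectors. Hence there are $\QQ$-linear functionals $\lambda_1,\dots,\lambda_s,\lambda$ with $\lambda(I)=1/2$ such that the functions $q_i(y)=\lambda_i(y\otimes y)$ satisfy
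\begin{equation}\label{eq:dual}
\sum_{i=1}^sq_i(\ell(p_i))=\lambda(ww^{\mathsf T})
\end{equation}
for all $\ell$. For $x\in\EE^n$, let $Q_i(x)$ be the sum of the values of $q_i$ on the $n$ coordinates of $x$. The coordinates of an isometric embedding of $\RR^{d_0}$ are affine functions whose matrices $ww^{\mathsf T}$ sum to $I$. Therefore every copy $x_1,\dots,x_s$ of $X$ satisfies
\begin{equation}\label{eq:half}
\sum_{i=1}^sQ_i(x_i)=\frac12.
\end{equation}

Let $W\subset\RR^s$ be the space of vectors $(\ell(p_1),\dots,\ell(p_s))$ with $\ell$ affine. A real vector space of finite dimension is not a countable union of proper subspaces, so we may choose $c\in W^\perp$ with $h\cdot c\ne0$ for all $h\in\ZZ^s\setminus W$. As $c\in W^\perp$, all copies of $X$ satisfy~\eqref{eq:relation} with the same $B$, which may now be zero. Define $\Lambda$ and $Z$ by~\eqref{eq:torus}, so that $\Lambda=W\cap\ZZ^s$.

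If $h\in\Lambda$, then $h_i=\ell(p_i)$ for some affine $\ell$. For $y\in\RR$, the functions $y(\ell+1)$ and $y(\ell-1)$ have the same linear part. Subtracting the corresponding instances of~\eqref{eq:dual} gives $4\sum_ih_iq_i(y)=0$. It follows that $Q(x)=(Q_1(x),\dots,Q_s(x))$, taken modulo $1$, always lies in $Z$.

Put $N=d^{A_0}$ and $r=1/(4sN^s)$, where $A_0$ is an integer which is large in terms of $s$. If $A$ is large in terms of $s$ and $A_0$, then $\rho(K)\ge81(r/2)^{-4s}$. Fix an $\alpha$ given by Lemma~\ref{lem:dense} with $r/2$ in place of $r$, and write $\phi(x)=\alpha|x|^2c$ modulo $1$. We will choose points $z_1,\dots,z_N,g_1,\dots,g_N\in Z$ and colour $x$ red if
\begin{equation}\label{eq:red}
\|\phi(x)-z_a\|<r\quad\text{and}\quad\|Q(x)-g_a\|<\frac1{2s}
\end{equation}
for some $a\in[N]$. All other points are blue.

\subsection{No red copy of $X$}

Call a map $a\colon[s]\to[N]$ \emph{balanced} if the indicator vector of each of its fibres lies in $\Lambda$. Choose the $z_a$ independently according to Haar measure on $Z$, and write $z_{a,i}$ for their coordinates. If $h\in\ZZ^s\setminus\Lambda$, then no non-zero multiple of $h$ lies in $\Lambda$, so $h\cdot z_a$ is uniform on $\TT$. Thus $\sum_iz_{a(i),i}$ is uniform on $\TT$ for each unbalanced map. Since $N^s\cdot2sr<1$, we may fix the $z_a$ so that
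\[
\Bigl\|\sum_{i=1}^sz_{a(i),i}-\alpha B\Bigr\|\ge sr
\]
for all unbalanced maps.

Suppose that $x_1,\dots,x_s$ is a red copy of $X$, where $x_i$ satisfies~\eqref{eq:red} with the index $a(i)$. By~\eqref{eq:relation} and the first inequality in~\eqref{eq:red}, this map is balanced. Since the $g_a$ lie in $Z$, summing over each fibre gives $\sum_ig_{a(i),i}=0$. The second inequality in~\eqref{eq:red} now yields $\|\sum_iQ_i(x_i)\|<1/2$, contradicting~\eqref{eq:half}. This holds for every choice of the $g_a$.

\subsection{No blue copy of $K$}

Each copy of $K$ is its image under an isometric embedding $\iota\colon\RR\to\EE^n$. On integer vectors $\epsilon$, the map
\[
\epsilon\mapsto(\phi,Q)\Bigl(\iota\Bigl(t_0+\sum_{j=1}^d\epsilon_ju_j\Bigr)\Bigr)
\]
is a polynomial of degree at most two with coefficients in $\TT^{2s}$. It has at most $4d^2$ monomials. Split $\TT$ into $8d^2/r$ equal arcs, and let the \emph{type} of $\iota$ record the arc containing each coordinate of each coefficient. Over all $n$, there are at most $(8d^2/r)^{8sd^2}$ types. For two embeddings of the same type, the values of $(\phi,Q)$ at corresponding points of $K$ differ by at most $r/2$.

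Choose the $g_a$ independently according to Haar measure on $Z$. An open ball of radius $1/(4s)$ in $Z$ has measure at least $(4s)^{-s}$. Indeed, if $\psi$ is the function from the proof of Lemma~\ref{lem:dense} with this radius, then its integral over $Z$ is $\sum_{h\in\Lambda}\widehat\psi(h)\ge(4s)^{-s}$.

Fix one embedding $\iota$ of each type. By the choice of $\alpha$, for each $a\in[N]$ there is $t_a\in K$ with $\|\phi(\iota(t_a))-z_a\|<r/2$. With probability at least $1-\exp(-N(4s)^{-s})$, some $a$ also satisfies $\|Q(\iota(t_a))-g_a\|<1/(4s)$. In that case, every embedding of the same type sends $t_a$ to a red point. For $A_0$ large in terms of $s$, we have
\[
(32sd^2N^s)^{8sd^2}\exp\bigl(-N(4s)^{-s}\bigr)<1
\]
for all $d\ge2$. So some choice of the $g_a$ works for every type, which proves Lemma~\ref{lem:spanned}.

\subsection{Finding a subset with few generators}

Results in the spirit of Lemma~\ref{lem:entropy} are known in which the number of generators depends on a power of $|K|^3/E(K)$ (see~\cite{SS}), but such a dependence is too costly here. We instead condition an extremal distribution on a sum, a strategy borrowed from Gowers, Green, Manners and Tao~\cite{GGMT}. We write $\Ent$, $\Inf$ and $\KL$ for entropy, mutual information and relative entropy, referring to~\cite{CT} for their basic properties.

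\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Put $L=\log|K|>1$ and $M=|K|^2/|K+K|$. If $(Y_1,Y_2)$ has distribution $\nu$ on $K^2$, let
\[
\Phi(\nu)=\Ent(Y_1,Y_2)-\Ent(Y_1+Y_2)=\Ent(Y_1\mid Y_1+Y_2).
\]
Two distributions on at most $|K|^2$ points at total variation distance $\theta$ have entropies differing by at most $2L\theta+2\sqrt\theta$, by Fano's inequality for an optimal coupling. Hence, if $\nu$ and $\nu'$ are at distance $\theta$, then
\begin{equation}\label{eq:continuity}
|\Phi(\nu)-\Phi(\nu')|\le8L\sqrt\theta.
\end{equation}

Let $p$ be a distribution on $K$ maximising $\Phi(p\otimes p)-\Ent(p)/L$. Comparison with the uniform distribution gives $\Phi(p\otimes p)\ge\log M-1$. Let $Y_1,Y_2,\dots$ be independent with distribution $p$, and put $S_k=Y_1+\dots+Y_k$ and $h_k=\Inf(Y_1;S_k)$. Then $h_1\le L$ and $\Inf(Y_1;Y_2\mid S_k)=h_{k-1}-h_k$. So, with $k_0=\lceil2^{24}L^{17}\rceil$, there is $2\le k\le k_0+1$ such that $\Inf(Y_1;Y_2\mid S_k)\le L/k_0$.

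Let $\nu_y$ be the distribution of $(Y_1,Y_2)$ given $S_k=y$. Its two marginals are equal, say to $p_y$. Given $Y_1+Y_2$, the sum $S_k$ is independent of $Y_1$, so the average of $\Phi(\nu_y)$ over $y$ is $\Phi(p\otimes p)$. By~\eqref{eq:continuity}, Pinsker's inequality and concavity, the average of $\Phi(p_y\otimes p_y)$ is therefore at least $\Phi(p\otimes p)-8L(L/k_0)^{1/4}$. The average of $\Ent(p_y)$ is $\Ent(p)-h_k$. The maximality of $p$ now forces
\[
h_k\le8L^2(L/k_0)^{1/4}\le\frac1{8L^2}.
\]

Write $S=Y_2+\dots+Y_k$, so that $h_k=\sum_tp(t)\KL(t+S\,\|\,S_k)$. Let $K'$ consist of those $t$ in the support of $p$ for which $\KL(t+S\,\|\,S_k)\le1/4$. Then $p(K')\ge1-1/(2L^2)$. If $p'$ is $p$ conditioned on $K'$, then~\eqref{eq:continuity} gives $\Phi(p'\otimes p')\ge\log M-9$.

Take $f=\sqrt{p'}$. Since $K'$ is collinear, $E_\square(f)\le2$. If $Y'$ and $Y''$ are independent with distribution $p'$, then two applications of Jensen's inequality give
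\[
E(f)=\sum_y\mathbb{P}(Y'+Y''=y)\Bigl(\sum_t\mathbb{P}(Y'=t\mid Y'+Y''=y)^{1/2}\Bigr)^2\ge\exp\Phi(p'\otimes p').
\]
Thus $\rho(K')\ge e^{-10}M$.

Finally, fix $t_0\in K'$ and take a maximal set $\{u_1,\dots,u_d\}\subset K'-t_0$ with distinct subset sums. By maximality, $K'$ is $d$-spanned. Let $\epsilon_1,\dots,\epsilon_d$ be uniform on $\{0,1\}$ and independent of each other and of $S$. Mutual information is at most the average relative entropy from any fixed distribution, so
\[
\Inf(\epsilon_j;S+\epsilon_ju_j)\le\tfrac12\KL(t_0+S\,\|\,S_k)+\tfrac12\KL(t_0+u_j+S\,\|\,S_k)\le\tfrac14.
\]
By data processing, this bound persists if $S$ is replaced by $S+\sum_{i<j}\epsilon_iu_i$. Its left-hand side is then the increase in entropy caused by adding $\epsilon_ju_j$. Therefore
\[
d\log2\le\Ent\Bigl(S+\sum_{j=1}^d\epsilon_ju_j\Bigr)\le\Ent(S)+\frac d4\le k_0L+\frac d4,
\]
and so $d\le3k_0L=O(L^{18})$.
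\end{proof}

\section{Proof of Theorem~\ref{thm:generic}}

\subsection{The construction}

For $k\ge2$, let $\mathcal I=\{1,\dots,k,1',\dots,k'\}$ and write $\mathbf e_i$ for the standard basis vectors of $\RR^{\mathcal I}$. Let $X_k=(x_i)_{i\in\mathcal I}$ be the configuration in $\EE^{k^2+2}$ whose coordinates, viewed as functions on $\mathcal I$, are
\[
\mathbf e_i+\mathbf e_{j'}\quad(i,j\in[k]),\qquad\sqrt2(\mathbf e_1-\mathbf e_2),\qquad\mathbf e_{1'}-\mathbf e_{2'}.
\]
Then $\sum_{i\le k}(x_i-x_{i'})=0$ and so $\sum_{i\le k}(|x_i-o|^2-|x_{i'}-o|^2)=2$ for every point $o$. In particular, $X_k$ is not spherical.

Below, $kR$ denotes the $k$-fold sumset of $R$. The first of our two lemmas turns arbitrary colourings into sets of numbers. The second shows that such sets do not exist when the points of $K$ are indeterminates.

\begin{lemma}\label{lem:transfer}
Let $K\subset\ZZ$ be finite and suppose that $\EE^n\nrightarrow(X_k,K)$ for all $n$. Then, for every finite $\mathcal B\subset\QQ^2$, there is $R\subset\QQ$ with $2\notin kR-kR$ which meets $\{t^2+\beta t+\gamma:t\in K\}$ for every $(\beta,\gamma)\in\mathcal B$.
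\end{lemma}

\begin{lemma}\label{lem:field}
There is an absolute constant $k\ge2$ such that the following holds for every $m$. If a subset $R$ of the field of rational functions $\FF=\QQ(T_1,\dots,T_m)$ meets $\{T_j^2+\beta T_j+\gamma:j\in[m]\}$ for all $\beta,\gamma\in\FF$, then $kR-kR=\FF$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $X=X_k$, with $k$ as in Lemma~\ref{lem:field}. By compactness of $\{0,1\}^\FF$, there is a finite $\mathcal B\subset\FF^2$ such that no $R\subset\FF$ with $2\notin kR-kR$ meets $\{T_j^2+\beta T_j+\gamma:j\in[m]\}$ for all $(\beta,\gamma)\in\mathcal B$. Let $P$ be a common denominator of the entries of $\mathcal B$.

Suppose that $t\in\ZZ^m$ has $P(t)\ne0$ and that $\EE^n\nrightarrow(X,\{t_1,\dots,t_m\})$ for all $n$. Evaluation at $t$ is a ring homomorphism from $\QQ[T_1,\dots,T_m,1/P]$ to $\QQ$. Apply Lemma~\ref{lem:transfer} to the image of $\mathcal B$. The preimage of the resulting set contradicts the choice of $\mathcal B$.
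\end{proof}

\subsection{From colourings to sets of numbers}

We first use a minimal idempotent to pass from vectors to a free group. No novelty is claimed for this device or for the use of short steps to control distances. See~\cite{HS} for the facts about ultrafilters that we need, and compare the treatment of scale in~\cite{OAI}.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Fix a colouring of each $\EE^n$ with no red $X_k$ and no blue $K$.

\smallskip
\emph{Colouring a free group.}
Regard $\mathcal M=\bigsqcup_{n\ge1}\RR^n$ as a discrete semigroup under concatenation, and let $\mathcal S$ be the compact semigroup of ultrafilters on $\mathcal M$. In $\mathcal S$, right multiplication by any element and left multiplication by an element of $\mathcal M$ are continuous. If $\omega\in\mathcal S$ is a minimal idempotent, then $\omega\mathcal S\omega$ is a group. For $a\in\RR$, put $\hat a=\omega(a)\omega$, where $(a)\in\RR^1$.

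Let $\mathcal F$ be the free group on symbols $\langle a\rangle$ with $a\in\RR\setminus\{0\}$, and set $\langle0\rangle=1$. Define a homomorphism $\pi\colon\mathcal F\to\omega\mathcal S\omega$ by $\pi\langle a\rangle=\hat0^{-1}\hat a$. Colour $g\in\mathcal F$ red if the set of red points belongs to $\pi(g)$, and blue otherwise.

For a finite set $J$ and $v\in\RR^J$, let $\Delta(v)$ be the matrix with entries $(v_i-v_j)^2$ and let $\langle v\rangle=(\langle v_j\rangle)_{j\in J}\in\mathcal F^J$. Say that a tuple in $\mathcal F^J$ \emph{admits} the matrix $\Delta$ if it is a product of constant tuples and of tuples $\langle v\rangle$ whose matrices $\Delta(v)$ sum to $\Delta$.

Let $\mathcal T_\Delta\subset\mathcal M^J$ consist of the tuples of points in a common $\EE^n$ with matrix of squared distances $\Delta$. Then $\mathcal T_\Delta\mathcal T_{\Delta'}\subset\mathcal T_{\Delta+\Delta'}$. Taking limits first in the right factor and then in the left gives the same inclusion for the closures in $\mathcal S^J$. The closure of $\mathcal T_0$ contains all constant tuples. So, if a tuple admits $\Delta$, then its image under $\pi$ lies in the closure of $\mathcal T_\Delta$, and some member of $\mathcal T_\Delta$ has the same colours. Consequently, no red tuple admits the matrix of squared distances of $X_k$, and no blue tuple admits that of $K$.

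\smallskip
\emph{Passing to the abelianisation.}
Write $\bar g$ for the image of $g$ in the abelianisation of $\mathcal F$. For $\mathbf g\in\mathcal F^{\mathcal I}$, let $\partial\mathbf g=\sum_{i\le k}(\bar g_i-\bar g_{i'})$. We claim that
\begin{equation}\label{eq:kernel}
\text{if }\partial\mathbf g=0,\text{ then }\mathbf g\text{ admits }\sum_{i,j\in[k]}\Delta(\mathbf e_i+\mathbf e_{j'}).
\end{equation}

Let $g^{ij}$ be the tuple equal to $g$ at $i$ and $j'$ and to $1$ elsewhere. If $g=\langle a\rangle^{-1}\langle b\rangle$, then $g^{ij}$ is the constant $\langle a\rangle^{-1}$ times a tuple $\langle v\rangle$, and it admits $(b-a)^2\Delta(\mathbf e_i+\mathbf e_{j'})$. For any $\theta>0$, we can travel from $a$ to $b$ in steps whose squares sum to exactly $\theta$, by taking many short steps followed by one step out and back. The corresponding product telescopes, so $g^{ij}$ admits $\theta\Delta(\mathbf e_i+\mathbf e_{j'})$. Every element of $\mathcal F$, including $1$, is a product of such elements $g$, so the same is true for all $g\in\mathcal F$ and $\theta>0$. Hence every product of tuples $g^{ij}$ admits the matrix in~\eqref{eq:kernel}.

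These products form a group. The commutator of $g^{i1}$ and $h^{i2}$ equals $[g,h]$ at $i$ and $1$ elsewhere, and there is a similar identity for primed indices. So this group contains $[\mathcal F,\mathcal F]^{\mathcal I}$. Modulo commutators, the tuples $g^{ij}$ generate the kernel of $\partial$, and~\eqref{eq:kernel} follows.

\smallskip
\emph{The set $R$.}
Let $q\in\mathbb{N}$ be a common denominator of the entries of $\mathcal B$, let $N$ be large, and put $L=qN$ and $\varepsilon=(2L)^{-1/2}$. For $a\in\ZZ$, identify $\overline{\langle\varepsilon a\rangle}$ with $\zeta^a-1$. This identifies a subgroup of the abelianisation with the ideal generated by $\zeta-1$ in $\ZZ[\zeta,\zeta^{-1}]$. Put $\nabla=\zeta-2+\zeta^{-1}$. Call $G\in\ZZ[\zeta,\zeta^{-1}]$ red if $G\nabla=\bar g$ for some red $g\in\mathcal F$, and write $\|G\|_1$ for the sum of the absolute values of its coefficients.

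With $U=1+\zeta+\dots+\zeta^{N-1}$, let $R$ be the set of $y\in q^{-1}\ZZ$ for which there is a red $G$ with
\begin{equation}\label{eq:R}
G(1)=Ly\quad\text{and}\quad\|G-qyU\|_1\le L/k.
\end{equation}

Suppose that $2\in kR-kR$. Then there is a red tuple $\mathbf g$ with $\partial\mathbf g=G\nabla$, where $G(1)=2L$ and $\|G\|_1\le\|2qU\|_1+2L=4L$. Adding cancelling pairs if necessary, we can write $G$ as a sum of $4L$ terms $\zeta^a$ and $2L$ terms $-\zeta^a$. To these terms attach, respectively, the tuples
\[
\langle\varepsilon(a\mathbf 1+\mathbf e_1-\mathbf e_2)\rangle\quad\text{and}\quad\langle\varepsilon(a\mathbf 1+\mathbf e_{1'}-\mathbf e_{2'})\rangle,
\]
where $\mathbf 1$ is the all-ones vector. Their images under $\partial$ are $\zeta^a\nabla$ and $-\zeta^a\nabla$. Their product $\mathbf w$ therefore has $\partial\mathbf w=G\nabla$, and it admits $2\Delta(\mathbf e_1-\mathbf e_2)+\Delta(\mathbf e_{1'}-\mathbf e_{2'})$. Applying~\eqref{eq:kernel} to $\mathbf g\mathbf w^{-1}$, we see that $\mathbf g$ admits the matrix of $X_k$, a contradiction.

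It remains to check that $R$ meets the required sets. Fix $(\beta,\gamma)\in\mathcal B$. Form a list of $L$ pairs by taking $q$ copies of $(a,a)$ for each $0\le a<N$. Replace $q|\beta|$ of them by $(N,0)$ if $\beta\ge0$ and by $(0,N)$ if $\beta<0$. With sums and products taken over the pairs $(a,b)$ in this list, choose $g_*\in\mathcal F$ with $\bar g_*=q\gamma U\nabla-\sum(\zeta^a+\zeta^b-2)$ and set
\[
g_t=g_*\prod\langle\varepsilon(a+t)\rangle\langle\varepsilon(b-t)\rangle\qquad(t\in K).
\]
Since $2L\varepsilon^2=1$, this tuple admits the matrix of $K$. So some $g_t$ is red.

The Laurent polynomials $C_t=\zeta(\zeta^t-1)/(\zeta-1)$ and $D_t=(\zeta^t-2+\zeta^{-t})/\nabla$ satisfy $C_t(1)=t$ and $D_t(1)=t^2$. For the pairs $(a,a)$, $(N,0)$ and $(0,N)$, the quotient $(\zeta^{a+t}+\zeta^{b-t}-\zeta^a-\zeta^b)/\nabla$ equals $\zeta^aD_t$, $UC_t+D_t$ and $UC_{-t}+D_t$, respectively. Thus $\bar g_t=G\nabla$, where
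\[
G=qU(D_t+|\beta|C_{\pm t}+\gamma)+\sum_{(a,a)\text{ replaced}}(1-\zeta^a)D_t
\]
and the sign is that of $\beta$. For $y=t^2+\beta t+\gamma$, this gives $G(1)=Ly$. For any fixed Laurent polynomial $V$, the norm $\|UV-V(1)U\|_1$ is bounded independently of $N$. Hence so is $\|G-qyU\|_1$, and~\eqref{eq:R} holds when $N$ is large enough in terms of $k$, $K$ and $\mathcal B$.
\end{proof}

\subsection{Generic quadratic sequences}

To prove Lemma~\ref{lem:field}, we show that a counterexample would be sparse and would miss a translate of a Bohr set with few independent frequencies. We can then move all but a few of the $m$ points into that translate, and the remaining points avoid $R$ by averaging.

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Let $\Av$ be a translation-invariant mean on the countable additive group $\FF$, obtained as an ultralimit of averages over a F\o lner sequence. Put $\delta=\Av1_R$. Since $m$ translates of $R$ cover $\FF$, we have $\delta>0$.

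The group $\widehat\FF$ of homomorphisms $\xi\colon\FF\to\TT$ is a vector space over $\FF$, with $(a\xi)(x)=\xi(ax)$. For $\xi\ne0$, the F\o lner averages of $e(\xi(x))$ tend to zero. It follows that any homomorphism from $\FF$ to a torus is equidistributed, with respect to $\Av$, in the closure of its image. In particular, $D$ elements of $\widehat\FF$ that are linearly independent over $\QQ$ are jointly equidistributed in $\TT^D$.

\smallskip
\emph{Fourier analysis.}
The function $x\mapsto\Av_y1_R(y)1_R(y+x)$ is positive definite, and remains so after subtracting $\delta^2$. By Bochner's theorem, it equals $\int e(\xi(x))\,d\sigma(\xi)$, where $\sigma$ is a positive measure of total mass $\delta$ with $\sigma(\{0\})\ge\delta^2$. Divide this function by $\sigma(\{0\})$ to obtain $\varphi$, and put $w_\xi=\sigma(\{\xi\})/\sigma(\{0\})$. Then $\varphi$ is supported on $R-R$, and
\[
0\le\varphi\le1/\delta,\qquad w_0=1,\qquad\sum_\xi w_\xi\le1/\delta.
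\]
By dominated convergence along the F\o lner sequence, $w_\xi=\Av_x\varphi(x)\cos(2\pi\xi(x))$ and, for $j\ge2$, the $j$-fold convolution of $\varphi$ with respect to $\Av$ is $\sum_\xi w_\xi^je(\xi(x))$. Therefore
\begin{equation}\label{eq:bog}
\sum_\xi w_\xi^j\cos(2\pi\xi(x))>0\quad\text{implies}\quad x\in jR-jR.
\end{equation}

Fix an absolute $0<\delta_0<1$ such that $4y^{3/5}\log^2(1/y)<1$ for $0<y<\delta_0$. Suppose first that $\delta\ge\delta_0$. For $\xi\ne0$, the set where $\|\xi(x)\|<\delta/4$ has density $\delta/2$, so it carries at most half of the mass of $\varphi$. Elsewhere, $\cos(2\pi\xi(x))\le1-\delta^2/2$. Thus $w_\xi\le1-\delta_0^2/4$, and
\[
\sum_{\xi\ne0}w_\xi^k\le(1-\delta_0^2/4)^{k-1}/\delta_0<1
\]
for a suitable absolute $k\ge13$. By~\eqref{eq:bog}, $kR-kR=\FF$.

Now suppose that $\delta<\delta_0$ and, for a contradiction, that some $b\in\FF$ is not in $kR-kR$. Put $\eta=\delta^{1/10}$ and $\Gamma=\{\xi:w_\xi\ge\eta\}$. This set is finite, and we define $\chi\colon\FF\to\TT^\Gamma$ by $\chi(x)=(\xi(x))_{\xi\in\Gamma}$. Since $\sum_{\xi\notin\Gamma}w_\xi^{12}\le\eta^{11}/\delta<1$, it follows from~\eqref{eq:bog} that $x\in12R-12R$ whenever $\|\chi(x)\|\le1/4$. Fix $y_0\in b+R$. As $b\notin13R-13R$,
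\begin{equation}\label{eq:empty}
y\notin R\quad\text{whenever}\quad\|\chi(y-y_0)\|\le1/4.
\end{equation}

Let $V$ be the rational span of $\Gamma$ and let $\xi_1,\dots,\xi_D\in\Gamma$ be a basis for it. By Jensen's inequality and equidistribution,
\[
\exp(\eta^2D)\le\Av_x\varphi(x)\exp\Bigl(\eta\sum_{a=1}^D\cos(2\pi\xi_a(x))\Bigr)\le\delta^{-1}\exp(\eta^2D/2).
\]
Hence $D\le2\eta^{-2}\log(1/\delta)$, and the choice of $\delta_0$ gives $\delta D^2<1$.

\smallskip
\emph{There are few relations.}
Consider the rational vector space
\[
\mathcal C=\Bigl\{(\theta_1,\dots,\theta_m)\in V^m:\sum_j\theta_j=0,\ \sum_jT_j\theta_j=0\Bigr\}.
\]
We claim that $\dim\mathcal C\le\binom D2$. Clearing denominators, we can place $V$ in a free $\QQ[T_1,\dots,T_m]$-module of finite rank inside $\widehat\FF$. Fix a monomial order on this module and a basis of $V$ with distinct leading monomials $\mu_1,\dots,\mu_D$. Each of the $D$ sets $\{T_1\mu_a,\dots,T_m\mu_a\}$ has $m$ elements, and any two of them share at most one element. So the map $(\theta_j)\mapsto\sum_jT_j\theta_j$ on $V^m$ has rank at least $Dm-\binom D2$, which proves the claim.

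Choose a set $J_1$ of at most $\dim\mathcal C$ indices such that only the zero element of $\mathcal C$ vanishes on $J_1$. Then choose a set $J_2$ of at most $\dim\mathcal C$ further indices such that every element of $\mathcal C$ vanishing on $J_2$ vanishes everywhere outside $J_1$. The set $J=J_1\cup J_2$ has $|J|\le D^2$. Every non-zero element of $\mathcal C$ has at least two non-zero entries in $J$. Indeed, either it has one in each of $J_1$ and $J_2$, or it is supported on $J_1$, in which case we use $\sum_j\theta_j=0$.

\smallskip
\emph{Avoiding $R$.}
Let $Z$ now denote the closure of $\chi(\FF)$, and let $Y\subset Z^m$ be the closure of the group
\[
\{(\chi(\beta T_j+\gamma))_{j\in[m]}:\beta,\gamma\in\FF\}.
\]
Composing with $\chi$ identifies the characters of $Z$ with elements of $V$, and the characters of $Z^m$ that vanish on $Y$ then lie in $\mathcal C$. By the choice of $J$, the projection of $Y$ to any set of coordinates containing at most one element of $J$ is surjective. Consequently, the points $z\in Y+(\chi(T_j^2))_j$ with $z_j=\chi(y_0)$ for all $j\notin J$ form a non-empty coset of a closed subgroup. For a Haar-random point of this coset, each $z_i$ with $i\in J$ is uniform on $Z$.

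Take a continuous function $g\ge0$ on $Z$ with integral $1$ which is supported where $\|v\|<1/8$, and define
\[
u(v)=\Av_y1_R(y)g(\chi(y)-v)\qquad(v\in Z).
\]
Approximating $g$ uniformly by trigonometric polynomials shows that $u$ is continuous with integral $\delta$. So some point $z$ of our coset has $\sum_{i\in J}u(z_i)\le\delta|J|<1$. By the definition of $Y$, there are then $\beta,\gamma\in\FF$ such that the elements $y_j=T_j^2+\beta T_j+\gamma$ satisfy $\|\chi(y_j-y_0)\|<1/8$ for $j\notin J$ and
\[
\Av_xg(\chi(x))\sum_{i\in J}1_R(y_i+x)=\sum_{i\in J}u(\chi(y_i))<1=\Av_xg(\chi(x)).
\]
Hence there is $x$ with $\|\chi(x)\|<1/8$ such that $y_i+x\notin R$ for all $i\in J$. By~\eqref{eq:empty}, we also have $y_j+x\notin R$ for all $j\notin J$. So $R$ misses $\{T_j^2+\beta T_j+\gamma+x:j\in[m]\}$, contrary to assumption.
\end{proof}

\end{document}
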